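\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Su}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ima}{Im}

\begin{document}

\title[$L^2$ cohomology of QALE manifolds]
{$L^2$ cohomology of QALE manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Carron's description of the $L^2$ harmonic forms
on QALE crepant resolutions of rank at most two. Closed $L^2$ forms are
approximated by closed forms with compact support, by means of Hodge theory
on compact manifolds with boundary.
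\end{abstract}
\maketitle

\section{Introduction}

Hodge theory provides each real cohomology class of a closed Riemannian
manifold with exactly one harmonic representative. On a complete non-compact
manifold $(X,g)$, the space
$$\cH^k(X)=\{\alpha\in L^2(\Lambda^kT^*X),\ d\alpha=d^*\alpha=0\}$$
represents instead the reduced $L^2$ cohomology
$$\bH^k(X)=\{\alpha\in L^2(\Lambda^kT^*X),\ d\alpha=0\}\big/\,
\overline{dC_0^\infty(\Lambda^{k-1}T^*X)}.$$
A form can vanish in this quotient without having an $L^2$ primitive, and this
obstructs the usual cut-and-paste arguments.

For cylindrical ends, M.~Atiyah, V.~Patodi and I.~Singer \cite{APS} found that
$\cH^k(X)$ is the image of $H^k_c(X)$ in $H^k(X)$. By the work of G.~Segal and
A.~Selby \cite{SS}, the same formula expresses A.~Sen's conjecture on monopole
moduli spaces, which N.~Hitchin \cite{Hi} proved outside the middle degree.
Conical and fibred ends are treated by T.~Hausel, E.~Hunsicker and R.~Mazzeo
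\cite{HHM}.

This note concerns the quasi-asymptotically locally Euclidean (QALE) manifolds
of D.~Joyce \cite{J}. Let $G\subset\Su(n)$ be finite. As in \cite{C}, we say
that $\bS^{2n-1}/G$ has \emph{isolated singularities} if any two of the
subspaces $\ker(u-\Id)$, $u\in G\setminus\{\Id\}$, either coincide or meet
only at $0$. Their dimensions are arbitrary. We give a new proof of the main
theorem of \cite{C}.

\begin{theo}[Carron]\label{main}
Let $G\subset\Su(n)$ be a finite group such that $\bS^{2n-1}/G$ has isolated
singularities, and let $g$ be a QALE metric asymptotic to $\C^n/G$ on a
crepant resolution $\pi:X\to\C^n/G$. In every degree,
$$\bH^k(X)\simeq\cH^k(X)\simeq\ima\big(H^k_c(X)\to H^k(X)\big).$$
\end{theo}

Carron cuts the end of $X$ into conical sectors. To glue them he develops a
theory of almost closed range and weighted Mayer--Vietoris sequences (see also
\cite{C2}). He then computes several weighted cohomologies of the end, with
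logarithmic weights and a case analysis near the middle degree. C.~Kottke and
F.~Rochon \cite{KR} have another approach, which combines weighted cohomology
with a decay theorem for harmonic forms obtained from a pseudodifferential
calculus. It recovers, for instance, the case $G\subset\Sp(2)$. It also reaches
Hilbert schemes and quiver varieties that lie outside Theorem~\ref{main}
\cite{KR,DR}.

We shall deduce Theorem~\ref{main} from the following statement.

\begin{theo}\label{approx}
Under the same hypotheses, every smooth closed $L^2$ form on $X$ is an $L^2$
limit of smooth closed forms with compact support.
\end{theo}

At infinity, $X$ differs from $\C^n/G$, up to quasi-isometry, only in tubes of
\emph{fixed radius} around the singular subspaces $V_i$. The cross-sections of
these tubes are compact. Hodge theory on them splits a closed $L^2$ form into
the differential of an $L^2$ form and closed $L^2$ forms living outside a ball
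in $\C^n$ and in the $V_i$. By scaling, these Euclidean forms have primitives
of norm $o(R)$ on annuli of radius $R$, which is just what is needed to cut
them off. There are no weighted spaces, no exact sequences and no decay
estimates, and the middle degree plays no special role.

Several ingredients are borrowed. Fibrewise homotopy operators come from the
K\"unneth formulas of J.~Cheeger and S.~Zucker \cite{Ch,Z}, and also appear in
\cite{C}. Cutting off primitives of linear growth is the device of J.~Jost and
K.~Zuo \cite{JZ}, after M.~Gromov; see also \cite{Hi,C}. The embedding of
$\ima(H_c^k\to H^k)$ in $\cH^k$ is due to M.~Anderson \cite{A}; see also
\cite{SS}. From \cite{C} we take the separation of even and odd degrees by the
McKay correspondence, and the use of compactly supported representatives on
the cross-sections. What appears to be new is the bounded comparison with
$\C^n$ in Proposition~\ref{compare}.

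Section~\ref{s:L2} reduces Theorem~\ref{main} to Theorem~\ref{approx}.
Section~\ref{s:hom} contains two lemmas, on annuli and on products.
Section~\ref{s:geo} recalls the geometry of $X$, and Section~\ref{s:proof}
proves Theorem~\ref{approx}.

\section{$L^2$ cohomology}\label{s:L2}

From now on forms are real and smooth, up to the boundary if there is one.
We write $\Omega(M)$ for the de Rham complex of $M$ and $\|\cdot\|$ for the
$L^2$ norm. The word \emph{exact} implies no growth condition on the primitive.

\begin{prop}\label{criterion}
Let $M$ be a complete oriented Riemannian manifold with finite Betti numbers.
Suppose that, in all degrees, every $L^2$ harmonic form is an $L^2$ limit of
closed forms with compact support. Then $h\mapsto[h]$ is an isomorphism from
$\cH^k(M)$ onto $I^k=\ima(H^k_c(M)\to H^k(M))$.
\end{prop}

\begin{proof}
By Poincar\'e duality, the linear forms on $H^k(M)$ are the maps
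$[\alpha]\mapsto\int\alpha\wedge\tau$ with $\tau$ closed and compactly
supported. Hence $\alpha\mapsto[\alpha]$ is continuous for the $L^2$ norm, and
the hypothesis gives $[h]\in I^k$ for $h\in\cH^k(M)$.

By the de Rham--Kodaira decomposition, a closed form $\sigma$ with compact
support can be written $\sigma=h+\lim d\varphi_j$ in $L^2$, with
$h\in\cH^k(M)$ and $\varphi_j\in C^\infty_0$. So $[\sigma]=[h]$, and the map is
onto.

Finally, suppose that $h\in\cH^k(M)$ is exact, $h=d\lambda$. Write
$*h=\lim\sigma_j$ with $\sigma_j$ closed and compactly supported. Stokes'
formula gives $\|h\|^2=\lim\int d\lambda\wedge\sigma_j=0$.
\end{proof}

\section{Annuli and products}\label{s:hom}

Let $N$ be a compact connected oriented Riemannian manifold with smooth
boundary, and $\Delta$ its Hodge Laplacian with absolute boundary conditions.
Let $\Pi$ be the orthogonal projection onto $\ker\Delta$, and put
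$Q=d^*\Delta^{-1}(\Id-\Pi)$. We use the classical Hodge theorem
\cite[Ch.~5, \S9]{T} in the following form. The space $\ker\Delta$ consists of
smooth closed forms and is isomorphic to $H^*(N)$. The operator $Q$ has degree
$-1$, is bounded on $L^2$ and is continuous for the $C^\infty$ topology. On all
of $\Omega(N)$,
\begin{equation}\label{hodge}
\Pi d=0,\qquad dQ+Qd=\Id-\Pi.
\end{equation}
(No boundary condition is needed here: $d$ preserves the absolute conditions,
so it commutes with $\Delta^{-1}(\Id-\Pi)$.)

\subsection{Primitives on annuli}

\begin{lem}\label{annulus}
Let $\varphi$ be a closed $L^2$ form defined outside a ball in $\C^m$,
$m\ge1$. Suppose that $\varphi$ is exact or has even degree. Then for large
$R$ it has a primitive $\gamma_R$ on $C_R=\{R\le|z|\le3R\}$ with
$\|\gamma_R\|=o(R)$ as $R\to\infty$.
\end{lem}

\begin{proof}
The sphere $\bS^{2m-1}$ has no cohomology in positive even degree, and an
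$L^2$ constant is zero, so $\varphi$ is exact in both cases. By \eqref{hodge},
an exact form $\psi$ on $C_1$ has a primitive $Q\psi$ of norm at most
$c\|\psi\|$. After dilation by $R$, this gives a primitive of $\varphi$ on
$C_R$ of norm at most $cR\,\|\varphi\|_{L^2(C_R)}$. The last factor tends to
$0$.
\end{proof}

\subsection{A K\"unneth formula}

Let $U$ be open in a Euclidean space, and give $N\times U$ the product metric.
We identify forms on $U$ with their pull-backs, which we call \emph{basic}.

\begin{lem}\label{product}
Suppose that $N$ has no cohomology in odd degree. Let $\eta\in C^\infty(N)$ be
such that every class of positive degree has a representative supported in
$\{\eta=1\}$. Then there are closed forms $\omega_0=1,\omega_1,\dots,\omega_s$
of even degree on $N$, with $\omega_1,\dots,\omega_s$ supported in
$\{\eta=1\}$, and operators
$$K:\Omega^k(N\times U)\to\Omega^{k-1}(N\times U),\qquad
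P_a:\Omega^k(N\times U)\to\Omega^{k-\deg\omega_a}(U)$$
with the following properties.
\begin{enumerate}
\item[(i)] $K$ and $P_a$ are compatible with shrinking $U$ and are bounded on
$L^2$ uniformly in $U$. Moreover $P_ad=dP_a$.
\item[(ii)] The operator
\begin{equation}\label{S1}
S\alpha=\alpha-d(\eta K\alpha)-\eta Kd\alpha
-\sum_{a\ge1}\omega_a\wedge P_a\alpha
\end{equation}
commutes with $d$, is bounded on $L^2$ uniformly in $U$, and fixes basic forms.
\item[(iii)] $S\alpha=\alpha$ over the interior of $\{\eta=0\}$, and
$S\alpha=P_0\alpha$ over the interior of $\{\eta=1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $U$ be a point. Take a homogeneous basis $h_0=1,h_1,\dots,h_s$ of
$\ker\Delta$, and define linear forms $P_a$ by $\Pi=\sum h_aP_a$. They vanish
on exact forms and on forms of odd degree. For $a\ge1$ choose $\theta_a$ such
that $\omega_a=h_a-d\theta_a$ is supported in $\{\eta=1\}$, and put
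$K=Q+\sum_{a\ge1}\theta_aP_a$. Then \eqref{hodge} becomes
\begin{equation}\label{homotopy}
dK\alpha+Kd\alpha=\alpha-P_0\alpha-\sum_{a\ge1}\omega_a\wedge P_a\alpha .
\end{equation}

In general, write $\alpha=\sum_I\alpha_I(v)\wedge dv^I$ with $v\in U$ and
$\alpha_I(v)\in\Omega(N)$, and let $K$ and $P_a$ act on the coefficients
$\alpha_I(v)$. They preserve smoothness and commute with the derivatives
$\partial_j$ in $v$. They are bounded on $L^2$ by Fubini's theorem. We have
$$d\alpha=\sum_I d_N\alpha_I\wedge dv^I
+\sum_{I,j}(-1)^{\deg\alpha_I}\,\partial_j\alpha_I\wedge dv^j\wedge dv^I .$$
It follows that $P_ad=dP_a$. Since $K$ has degree $-1$, the terms containing
$\partial_j$ cancel in $dK+Kd$, so \eqref{homotopy} holds on $N\times U$.

Formula \eqref{S1} shows that $Sd=dS$. Substituting \eqref{homotopy} into it,
and using $\eta\omega_a=\omega_a$ for $a\ge1$, we get
$$S\alpha=(1-\eta)\alpha+\eta P_0\alpha-d\eta\wedge K\alpha .$$
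This gives the $L^2$ bound and (iii). If $\alpha$ is basic, then $K\alpha=0$
and $P_0\alpha=\alpha$, so $S\alpha=\alpha$.
\end{proof}

\section{The geometry of QALE manifolds}\label{s:geo}

Let $G$, $X$ and $g$ be as in Theorem~\ref{main}.

\subsection{Tubes in $\C^n$}

Call the non-zero spaces $\ker(u-\Id)$, $u\in G\setminus\{\Id\}$, the
\emph{singular subspaces}, and let $V_1,\dots,V_l$ represent their $G$-orbits
(possibly $l=0$). Let $G_i$ be the stabiliser of $V_i$, let $A_i$ be its
pointwise stabiliser, and put $B_i=G_i/A_i$ and $W_i=V_i^\perp$. By the
hypothesis on $G$, the group $A_i\subset\Su(W_i)$ acts freely on
$W_i\setminus\{0\}$, and $B_i$ acts freely on $V_i\setminus\{0\}$.

Near a singular subspace $V$ write $z=(w,v)\in V^\perp\times V$. For $R_0>4$
large enough, the tubes $\{|w|\le4\}$ around the singular subspaces are
pairwise disjoint in $\{|z|>R_0\}$. Fix a smooth $\zeta:[0,4]\to[0,1]$ equal to
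$1$ on $[0,3]$ and to $0$ near $4$. On $\{|z|>R_0\}$ define
$$\rho=\zeta(|w|)\,|v|+(1-\zeta(|w|))\,|z|\ \text{ in these tubes},\qquad
\rho=|z|\ \text{ elsewhere}.$$
This function is smooth and $G$-invariant, has bounded gradient, and satisfies
$\rho\le|z|\le\rho+4$. For an open interval $J\subset(R_0,\infty)$ put
$$E_J=\rho^{-1}(J),\qquad X_J=\pi^{-1}(E_J/G),\qquad
U_{i,J}=\{v\in V_i,\ |v|\in J\}.$$
The reason for using $\rho$ is that $E_J$ meets the tube of radius $3$ around
$V_i$ exactly in the product $\{|w|\le3\}\times U_{i,J}$.

\subsection{The resolution and its metric}

A crepant resolution is an isomorphism over the smooth locus, and it is a
local product resolution \cite[\S1 and Prop.~3.2]{J}. Thus there are crepant
resolutions $\pi_i:Y_i\to W_i/A_i$, equivariant under $B_i$, such that $\pi$ is
modelled on $\pi_i\times\Id$ along $V_i$. Write $|y|=|\pi_i(y)|$ and
$$N_i=\{y\in Y_i,\ |y|\le3\}.$$
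This is a compact connected manifold with boundary. We only need the following
two properties of $(X,g)$, valid for $R_0$ large.

\begin{enumerate}
\item[(Q1)] The part of $X_J$ above $\{|w|\le3\}\times U_{i,J}$ is
$(N_i\times U_{i,J})/B_i$, and $\pi$ is induced there by $\pi_i\times\Id$. On
it, $g$ is quasi-isometric to the product of a $B_i$-invariant metric on $N_i$
with the Euclidean metric.
\item[(Q2)] On the complement in $X_J$ of the tubes $\{|y|<1\}$, the metric $g$
is quasi-isometric to the flat metric of $\C^n/G$.
\end{enumerate}

They follow directly from the definition of a QALE metric
\cite[Def.~2.1]{J}. Indeed, $g$ is close to the flat metric outside tubes of
some large radius $b$. On a tube of any fixed radius it tends to a product
metric as $|v|\to\infty$. Finally, all metrics on the compact set
$\{1\le|y|\le b\}$ are quasi-isometric.

The constants for $J=(R_0,\infty)$ serve for every $J$. By (Q1) and (Q2),
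$\rho$ lifts to a smooth function with bounded gradient on $X_{(R_0,\infty)}$.

\subsection{Cohomology of crepant resolutions}

As in \cite{C}, the topological input is the following part of the McKay
correspondence of V.~Batyrev and of J.~Denef and F.~Loeser
(\cite[\S8]{B}, \cite[\S5]{DL}).

\begin{thm}\label{mckay}
If $\Gamma\subset\Su(m)$ is finite, the real cohomology of a crepant
resolution of $\C^m/\Gamma$ is finite dimensional and vanishes in odd degrees.
\end{thm}

It applies to $X$ and to the $Y_i$, hence to the $N_i$, onto which the $Y_i$
retract by deformation. Lemma~\ref{product} can therefore be used for the
following two cross-sections.

\begin{enumerate}
\item[(a)] $N=N_i$, with $\eta_i=1$ on $\{|y|\le2\}$ and $\eta_i=0$ near
$\partial N_i$. The shell $\{1\le|y|\le3\}$ is the product of an interval with
a free quotient of an odd-dimensional sphere. A closed form of positive even
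degree on $N_i$ is therefore exact on the shell. Subtracting the differential
of a cut-off primitive makes it vanish on $\{|y|\ge2\}$, as required. We denote
the resulting objects by $\omega_{i,a}$, $K_i$, $P_{i,a}$, $S_i$.
\item[(b)] $N=D_i=\{w\in W_i,\ |w|\le2\}$, with a function equal to $1$ on
$\{|w|\le1\}$ and to $0$ near $\partial D_i$. There is no cohomology in
positive degree. We denote the resulting operator \eqref{S1} by $S_i'$.
\end{enumerate}

\section{$L^2$ cohomology of QALE manifolds of rank 2}\label{s:proof}

\subsection{Comparison with $\C^n$}

A form on $X_J$ lifts to a $B_i$-invariant form on $N_i\times U_{i,J}$, which
we denote by the same letter. Conversely, let $\lambda$ be a form on
$N_i\times U_{i,J}$ that vanishes near $\partial N_i\times U_{i,J}$. Averaging
it over $B_i$ and extending by zero gives a form $\langle\lambda\rangle_i$ on
$X_J$. Both operations commute with $d$, and they are bounded on $L^2$ by (Q1).

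\begin{prop}\label{compare}
There are morphisms of complexes
$$\Phi:\Omega(X_J)\to\Omega(E_J),\qquad \Psi:\Omega(E_J)\to\Omega(X_J),$$
compatible with shrinking $J$ and bounded on $L^2$ uniformly in $J$, such that
every closed form $\alpha$ on $X_J$ satisfies
\begin{equation}\label{split}
\alpha=\Psi\Phi\alpha+\sum_{i=1}^l\Big\langle d(\eta_iK_i\alpha)
+\sum_{a\ge1}\omega_{i,a}\wedge P_{i,a}\alpha\Big\rangle_i .
\end{equation}
\end{prop}

\begin{proof}
Call a form on $X_J$ \emph{straight} if it is basic on each tube $\{|y|<1\}$.
Call a form on $E_J$ straight if it is $G$-invariant and basic on each tube
$\{|w|<1\}$. The map $\pi$ identifies these two complexes of straight forms:
it is a diffeomorphism away from the singular set, and a basic form extends
smoothly across $\{|y|=0\}$ as well as across $\{w=0\}$. The two $L^2$ norms
are equivalent, uniformly in $J$. Outside the tubes of radius $1$ this is (Q2).
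Inside the $i$-th tube, by (Q1), both norms are equivalent to the norm of the
underlying form on $U_{i,J}$.

For $\alpha\in\Omega(X_J)$ put
$$\alpha'=\alpha-\sum_i\langle\alpha-S_i\alpha\rangle_i .$$
In other words, on the $i$-th tube we replace $\alpha$ by the $B_i$-average of
$S_i\alpha$. By Lemma~\ref{product}(iii), $\alpha'$ is smooth, and it is basic
on the tubes $\{|y|\le2\}$, since averaging preserves basic forms. In
particular it is straight. Let $\Phi\alpha$ be the corresponding form on $E_J$.

We define $\Psi$ in the same way. Given a form on $E_J$, let $\varphi$ be its
$G$-average. On $D_i\times U_{i,J}$ replace $\varphi$ by the $G_i$-average of
$S_i'\varphi$, and transport this change by $G$ to the other tubes of the
orbit. The result is straight, and the value of $\Psi$ is the corresponding
form on $X_J$.

By Lemma~\ref{product}, $\Phi$ and $\Psi$ commute with $d$ and with
restrictions, and are uniformly bounded. The form $\Phi\alpha$ is $G$-invariant
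and is basic on all of $D_i\times U_{i,J}$, so it is fixed by $S_i'$. Hence
$\Psi\Phi\alpha=\alpha'$. When $d\alpha=0$, formula \eqref{S1} turns this into
\eqref{split}.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{approx}}

Let $\alpha$ be a closed $L^2$ form of degree $k$ on $X$. Taking
$J=(R_0,\infty)$, we obtain closed $L^2$ forms $\Phi\alpha$ and
$P_{i,a}\alpha$, defined outside a ball in $\C^n$ and in $V_i$ respectively.
If $k$ is even, they all have even degree. If $k$ is odd, then $\alpha$ is
exact by Theorem~\ref{mckay}. So are $\Phi\alpha$ and $P_{i,a}\alpha$, because
$\Phi$ and $P_{i,a}$ commute with $d$ on all smooth forms.

In both cases Lemma~\ref{annulus} applies. Now take $J=(R,2R)$ with $R$ large.
The sets $E_J$ and $U_{i,J}$ lie in the annuli $\{R\le|z|\le3R\}$ of $\C^n$
and $V_i$. On them we can therefore write
$$\Phi\alpha=d\gamma_R,\qquad P_{i,a}\alpha=d\gamma_{i,a,R},\qquad
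\|\gamma_R\|+\|\gamma_{i,a,R}\|=o(R).$$
The $\omega_{i,a}$ are closed, have even degree and vanish near
$\partial N_i$ for $a\ge1$. So \eqref{split} shows that
$$\beta_R=\Psi\gamma_R+\sum_{i=1}^l\Big\langle\eta_iK_i\alpha
+\sum_{a\ge1}\omega_{i,a}\wedge\gamma_{i,a,R}\Big\rangle_i$$
is a primitive of $\alpha$ on $X_{(R,2R)}$. All the operators involved are
bounded independently of $R$, so $\|\beta_R\|=o(R)$.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,4/3]$ and to $0$ on
$[5/3,\infty)$. Let $\chi_R=\chi(\rho/R)$, extended by $1$ over the rest of
$X$. It has compact support because $\pi$ is proper. Its differential is
supported in $X_{(R,2R)}$ and satisfies $|d\chi_R|\le C/R$. The form
$$\sigma_R=\chi_R\,\alpha+d\chi_R\wedge\beta_R$$
is smooth and compactly supported, and
$d\sigma_R=d\chi_R\wedge(\alpha-d\beta_R)=0$. Moreover
$$\|\alpha-\sigma_R\|\le\|(1-\chi_R)\alpha\|+\frac CR\,\|\beta_R\|
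\longrightarrow0\qquad(R\to\infty).$$
This proves Theorem~\ref{approx}. Since $L^2$ harmonic forms are smooth and
closed, Theorem~\ref{main} follows from Proposition~\ref{criterion}. \qed

\end{document}
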